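\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Conjugacy of the discrete and ultra-discrete Toda lattices]
{The discrete periodic Toda lattice and its ultra-discrete limit
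are conjugate on generic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoue and Takenawa identified a generic isolevel set of the ultra-discrete
periodic Toda lattice with a tropical Jacobian. We show that this
identification persists before the limit $\eps\to0$ is taken: the same
torus, with exactly the same translation, linearizes an isolevel set of the
discrete periodic Toda lattice. These isomorphisms come from one topological
conjugacy, defined wherever the spectral curve is smooth. Away from the
non-generic locus it moves points by $O(\eps)$, with constants depending
only on the number of sites. Hence generic orbits of the two systems
approximate each other uniformly for all times. The order $\eps$ is optimal,
and uniform approximation fails on every non-generic isolevel set.
\end{abstract}

\keywords{Toda lattice, ultradiscretization, tropical Jacobian, harmonic
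measure}

\maketitle

\section{Introduction}

\subsection{Background and aim}

The ultra-discrete periodic Toda lattice (UD-pToda) is obtained from the
discrete periodic Toda lattice (D-pToda) by writing the variables in the
form $e^{-Q/\eps}$ and letting $\eps\to0$. Kimijima and Tokihiro \cite{KT}
solved the D-pToda by Riemann's theta function, and Iwao and Tokihiro
\cite{IwT} studied the limit of that solution. Inoue and Takenawa attached a
tropical curve to the UD-pToda \cite{IT1}, found a solution in tropical
theta functions \cite{IT2}, and proved that this solution identifies a
generic isolevel set with the tropical Jacobian \cite{IT3}. Later, Iwao
\cite{Iw} related the period matrices of degenerating plane curves to
tropical ones, and Inoue and Iwao \cite{II} extended the tropical theta
solutions to generalized Toda lattices. Recently George \cite{Ge} showed,
under a genericity assumption, that Fock's inverse spectral transform for
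dimer integrable systems commutes with tropicalization.

These works connect a discrete system with its tropical version in the
limit $\eps\to0$. Such a limit controls orbits over a fixed number of steps.
It does not control them for all times, since any error in the velocity on
the Jacobian accumulates. To our knowledge, no statement uniform in time has
been proved for the periodic Toda lattice.

In this article we extend the isomorphism of \cite{IT3} from $\eps=0$ to
$\eps>0$, keeping the torus and the velocity unchanged
(Theorem~\ref{main}). It follows that the genericity condition of
\cite{IT3} is sufficient for ultradiscretization to be valid uniformly in
time. We show that it is also necessary (Theorem~\ref{sharp}).

\subsection{The two lattices}

Let $g\ge1$ and $N=g+1$. Both systems act on
$$
\cT=\Bigl\{\tau=(Q_n,W_n)_{n\in\Z/N\Z}\in\R^{2N}\ \Big|\
\sum_nQ_n<\sum_nW_n\Bigr\},
$$
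which we equip with the maximum norm $|\cdot|$. They commute with the shift
$S:(Q_n,W_n)\mapsto(Q_{n+1},W_{n+1})$. The UD-pToda $T$ is given by
$$
Q_n'=\min[W_n,\,Q_n-X_n],\quad W_n'=Q_{n+1}+W_n-Q_n',\quad
X_n=\min_{0\le k\le g}\sum_{l=1}^k(W_{n-l}-Q_{n-l}).
$$
For $\eps>0$ put $q_n=e^{-Q_n/\eps}$ and $w_n=e^{-W_n/\eps}$. The D-pToda
$T_\eps:\cT\to\cT$ is defined by
\begin{equation}\label{dToda}
q_n'+w_{n-1}'=q_n+w_n,\qquad q_n'w_n'=q_{n+1}w_n,\qquad
\prod_nq_n'=\prod_nq_n .
\end{equation}
These equations have a unique solution, which is positive, and
$T_\eps\to T$ as $\eps\to0$ \cite{KT,IwT}.

For $1\le k\le N$, let $h_k$ be the sum of all products of $k$ pairwise
non-adjacent letters of the cyclic word $q_0,w_0,\dots,q_g,w_g$. The map
$T_\eps$ conserves the \emph{spectral data} $\fs=(\Delta,c)$, where
$$
\Delta(x)=x^N-h_1x^{N-1}+\cdots+(-1)^Nh_N,\qquad c=\prod_nq_nw_n .
$$
An isolevel set of $T_\eps$ is a fiber of $\tau\mapsto\fs$. We write
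$\cT^\eps_{\rm reg}$ for the set where the roots of $\Delta^2-4c$ are
simple. It is open and dense in $\cT$.

The map $T$ conserves $C_{-1}=\sum_n(Q_n+W_n)$ and the tropical polynomials
$C_{N-k}=\lim_{\eps\to0}(-\eps\log h_k)$, $1\le k\le N$. In particular
$C_0=\sum_nQ_n$. Let $\cT_C$ be the isolevel set of $T$ with values
$C=(C_{-1},\dots,C_g)$. With $C_{g+1}=0$, put
$$
\lambda_j=C_{g-j}-C_{g-j+1},\qquad
p_j=C_{-1}-2\sum_{k=0}^g\min[\lambda_j,\lambda_k]\qquad(0\le j\le g),
$$
$$
d_i=\lambda_i-\lambda_{i-1}\quad(1\le i\le g),\qquad
\delta(C)=\min_id_i,\qquad P=C_{-1}-2C_0 .
$$
We always assume $P>0$, as is the case on $\cT$. The vector $C$ is
\emph{generic} if $\delta(C)>0$. We write $\delta(\tau)=\delta(C(\tau))$ and
$\cT_{\rm gen}=\{\tau\in\cT\mid\delta(\tau)>0\}$.

\subsection{Tropical Jacobian}

For $m\in\R^g$ set $\varphi_j(m)=m_j-m_{j+1}$ for $0\le j\le g$, where
$m_0=m_{g+1}=0$. The tropical period matrix $K$ is the matrix of the
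quadratic form
\begin{equation}\label{K}
K[m]=\sum_{j=0}^gp_j\,\varphi_j(m)^2+2\sum_{i=1}^gd_i\,m_i^2 .
\end{equation}
Put $J(K)=\R^g/\Z^gK$, $L=p_0$, $\vec\lambda=(d_1,\dots,d_g)$ and
$\Theta(\bZ)=\min_{m\in\Z^g}\bigl[\frac12K[m]+m\cdot\bZ\bigr]$.

\begin{theorem}[{\cite[Theorem 3.5]{IT2}, \cite[Theorem 1.3]{IT3}}]\label{IT}
Let $C$ be generic, and write
$\Theta_n^t=\Theta(\bZ-nL\be_1+t\vec\lambda)$. The formulas
$$
Q_n=\lambda_0+\Theta^0_{n-1}+\Theta^1_n-\Theta^1_{n-1}-\Theta^0_n,\qquad
W_n=\lambda_0+L+\Theta^1_{n-1}+\Theta^0_{n+1}-\Theta^0_n-\Theta^1_n
$$
define a bijection $\iota_\sigma:J(K)\to\cT_C$, and
$T\iota_\sigma(\bZ)=\iota_\sigma(\bZ+\vec\lambda)$.
\end{theorem}

\subsection{Main results}

\begin{theorem}\label{main}
There are constants $A,B>0$, depending only on $g$, such that the following
holds for every $\eps>0$.

\noindent
{\rm(i)} There is a homeomorphism $\Phi_\eps$ from $\cT^\eps_{\rm reg}$ onto
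an open subset of $\cT_{\rm gen}$ such that
$$
\Phi_\eps\circ T_\eps=T\circ\Phi_\eps,\qquad
\Phi_\eps\circ S=S\circ\Phi_\eps .
$$
It preserves $\sum_nQ_n$ and $\sum_nW_n$, and maps isolevel sets of $T_\eps$
onto isolevel sets of $T$.

\noindent
{\rm(ii)} If $\delta(C)\ge A\eps$, then $\cT_C$ lies in the image of
$\Phi_\eps$. The map $\iota_\eps=\Phi_\eps^{-1}\circ\iota_\sigma$ is a real
analytic bijection from the tropical Jacobian $J(K)$ onto an isolevel set of
the D-pToda, and
$$
T_\eps\,\iota_\eps(\bZ)=\iota_\eps(\bZ+\vec\lambda),\qquad
|\iota_\eps(\bZ)-\iota_\sigma(\bZ)|\le B\eps\qquad(\bZ\in J(K)).
$$

\noindent
{\rm(iii)} If $\delta(\tau)\ge A\eps$, then the isolevel set of $T_\eps$
through $\tau$ lies in $\cT^\eps_{\rm reg}$, and $\Phi_\eps$ moves each of
its points by at most $B\eps$.
\end{theorem}

Part (i) requires no smallness of $\eps$. Parts (ii) and (iii) require no
upper bound on $C$ and no lower bound on $P$. They immediately give the
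following.

\begin{corollary}\label{shadow}
If $\delta(\tau)\ge A\eps$, then for all $t\in\Z$
$$
|T_\eps^t(\Phi_\eps^{-1}\tau)-T^t\tau|\le B\eps,\qquad
|T_\eps^t\tau-T^t(\Phi_\eps\tau)|\le B\eps .
$$
\end{corollary}

Neither the order $\eps$ nor the genericity can be relaxed.

\begin{theorem}\label{sharp}
{\rm(i)} Let $C$ be generic. Suppose that for each $\eps$ the whole of
$\cT_C$ lies within distance $\eta_\eps$ of a single isolevel set of
$T_\eps$. Then $\liminf_{\eps\to0}\eta_\eps/\eps\ge\frac12\log2$.

\noindent
{\rm(ii)} Let $C$ be non-generic with $\cT_C\ne\emptyset$. Then there are
$\tau^0\in\cT_C$ and $\eta_0,\eps_0>0$ such that
$$
\sup_{t\ge0}|T_\eps^t\tau-T^t\tau^0|\ge\eta_0
\qquad\text{for all $\tau\in\cT$ and $0<\eps<\eps_0$.}
$$
\end{theorem}

Thus $C$ is generic if and only if every orbit in $\cT_C$ is a limit,
uniform in time, of orbits of the D-pToda.

The proof of Theorem~\ref{main} has three parts. In \S\ref{s-theta} we put
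the solution of the D-pToda in the same form as $\iota_\sigma$
(Proposition~\ref{p-theta}). In \S\ref{s-freq} we attach to each smooth
spectral curve a generic $C$ with the same velocity, and prove that this
correspondence is injective (Proposition~\ref{p-freq}). In \S\ref{s-est} we
compare the two theta functions (Proposition~\ref{p-est}). The parts are
assembled in \S\ref{s-proof}, and \S\ref{s-idea} illustrates the method.
Theorem~\ref{sharp} is proved in \S\ref{s-sharp}. Theorem~\ref{IT} is an
input of our argument; we do not reprove it.

\subsection{Notations and remarks}

Vectors are rows, $\be_i$ is the $i$-th unit vector of $\R^g$, and
$K(m,m')$ is the bilinear form associated with $K[m]$. The same notation is
used for other symmetric matrices. We put
$$
u=\tfrac1N(g,g-1,\dots,1),\qquad v_C=\vec\lambda K^{-1},\qquad
F_K(z)=\min_{m\in\Z^g}\tfrac12K[m+z].
$$
The symbol $O(1)$ denotes a quantity bounded by a constant that depends only
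on $g$.

\begin{remark}
If all $d_i\ge0$, then
\begin{equation}\label{pd}
p_g=P,\qquad p_{i-1}-p_i=2(N-i)d_i,\qquad \sum_j\lambda_j=C_0,
\end{equation}
so $K$ is positive definite. Since $\sum_j\varphi_j=0$ and
$m_i=\sum_{j\ge i}\varphi_j$, we also have
\begin{equation}\label{K2}
K[m]=\sum_{j,k=0}^g\bigl(2\min[\lambda_j,\lambda_k]+p_j\delta_{jk}\bigr)
\varphi_j(m)\varphi_k(m).
\end{equation}
Each row of this $N\times N$ matrix sums to $C_{-1}$.
\end{remark}

\begin{remark}\label{r-Xi}
Fix $C_{-1}$ and $C_0$. For a function $f$ on $\R^g/\Z^g$ and $v\in\R^g$,
define $\Xi[f,v]:\R^g/\Z^g\to\cT$ by
\begin{equation}\label{Xi}
\begin{split}
Q_n&=\tfrac1NC_0+f(z_n+u)+f(z_n+v)-f(z_n+u+v)-f(z_n),\\
W_n&=\tfrac1N(C_{-1}-C_0)+f(z_n+u+v)+f(z_n-u)-f(z_n+v)-f(z_n),
\end{split}
\end{equation}
where $z_n=z-nu$. Here $\sum_nQ_n=C_0$ and $\sum_n(Q_n+W_n)=C_{-1}$, because
$Nu\in\Z^g$, and $S$ corresponds to $z\mapsto z-u$. The identities
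$\Theta(zK)=F_K(z)-\frac12K[z]$, $uK=L\be_1$ and
$u\cdot\vec\lambda=C_0/N-\lambda_0$ give
$$
\iota_\sigma(zK)=\Xi[F_K,v_C](z).
$$
In the coordinate $z$, the map $T$ is the translation by $v_C$.
\end{remark}

\begin{remark}\label{r-scale}
We have $T_\eps(\tau)=\eps T_1(\tau/\eps)$, while $T$, $C$ and $K$ are
homogeneous of degree one. So it suffices to prove Theorem~\ref{main} for
$\eps=1$, and then to put $\Phi_\eps(\tau)=\eps\Phi_1(\tau/\eps)$.
\end{remark}

\section{Proof of Theorem \ref{main}}

Throughout this section $\eps=1$.

\subsection{Idea and example}\label{s-idea}

Both lattices are translations on $g$-dimensional tori. Once $C_{-1}$ and
$C_0$ are fixed, both families of tori have $g$ parameters. We therefore
pair a spectral curve with a tropical curve by requiring that the
\emph{velocities} agree, instead of comparing the conserved quantities.

Take $g=1$. Then $K=2L$ and $L=P+2d_1$, so $v_C=\frac14(1-P/L)$. Let
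$0<x_1<\dots<x_4$ be the roots of $R=\Delta^2-4c$. The velocity of the
D-pToda will turn out to be $\frac14(1-2\omega_0)$, where
$$
\omega_0=\int_0^{x_1}\frac{dx}{\sqrt R}\Big/\int_{x_2}^{x_3}\frac{dx}{\sqrt R}
$$
is the harmonic measure of $[x_3,x_4]$ seen from $x=0$. The matching
tropical curve is thus given by $L=P/(2\omega_0)$. It is generic because
$\omega_0<\frac12$. For general $g$ the matching condition can still be
solved in closed form; see \eqref{match}.

The role of genericity is visible in the state with $Q_n=0$ and $W_n>0$ for
all $n$. It is fixed by $T$ and has $\delta=0$. Summing the first equation
of \eqref{dToda} over time shows that $w_n$ and $w_{n-1}$ have the same time
average along a bounded orbit of the D-pToda. So no such orbit stays near
this state if $W_n\ne W_{n-1}$.

\subsection{Proof of Proposition \ref{p-theta}}\label{s-theta}

The construction in this subsection is the classical one of finite-gap
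theory (cf.\ \cite{KT,Te}). We go through it because we need its exact real
form.

The monodromy of the periodic Jacobi equation
\begin{equation}\label{Jac}
x\psi_n=\psi_{n+1}+(q_{n+1}+w_n)\psi_n+q_nw_n\psi_{n-1}
\end{equation}
has trace $\Delta(x)$ and determinant $c$ \cite{IwT}. We use the following
facts \cite{vM,Te}. The roots of $\Delta^2-4c$ are real, and
$E=\{x\in\R\mid\Delta(x)^2\le4c\}$ is a union of $N$ intervals, the
\emph{bands}. On each band $\Delta$ runs monotonically between $-2\sqrt c$
and $2\sqrt c$. If the bands are disjoint, the periodic Jacobi matrices with
data $(\Delta,c)$ form a $g$-dimensional torus.

For $x\le0$ we have $|\Delta(x)|\ge h_N=\prod q_n+\prod w_n>2\sqrt c$, so
$E\subset(0,\infty)$. Let $\cS$ be the set of pairs $\fs=(\Delta,c)$, with
$c>0$ and $\Delta$ real and monic of degree $N$, such that $\Delta^2-4c$ has
$2N$ simple positive roots. It is open in $\R^{g+2}$. For $\fs\in\cS$ define
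$C_{-1}$ and $C_0$ by
\begin{equation}\label{Cas}
c=e^{-C_{-1}},\qquad |\Delta(0)|=e^{-C_0}+e^{C_0-C_{-1}},\qquad
C_{-1}>2C_0 .
\end{equation}
Number the bands $E_0,\dots,E_g$ from right to left. The $i$-th \emph{gap}
lies between $E_i$ and $E_{i-1}$. Put $E_{\ge i}=E_i\cup\dots\cup E_g$ and
$\cD=\Chat\setminus E$.

Let $\cR$ be the curve $r^2=\Delta^2-4c$. It consists of two copies
$\cD_\pm$ of $\cD$, with $r\sim\pm x^N$ at $\infty_\pm$. Put
$y=(\Delta+r)/2$, so that $y^2-\Delta y+c=0$. The Green function of $\cD$
with pole at $\infty$ is $G_\infty=\frac1N\log|y/\sqrt c|$, with $y$ taken
on $\cD_+$. Hence
\begin{equation}\label{G0}
2NG_\infty(0)=P,
\end{equation}
and each band has harmonic measure $1/N$ at $\infty$. Let $\omega_j$ be the
harmonic measure of $E_j$ at $0$. Let $H_i(x)$ be the harmonic measure of
$E_{\ge i}$ at $x$, and $H=(H_1,\dots,H_g)$. Then $H(\infty)=u$, and we
define
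\begin{equation}\label{v}
v_\fs=\tfrac12\bigl(H(0)-u\bigr),\qquad\text{that is,}\qquad
\varphi_j(v_\fs)=\tfrac12\bigl(\omega_j-\tfrac1N\bigr).
\end{equation}

For a signed measure $\mu$ on $E$ of finite energy, write
$U^\mu(x)=-\int\log|x-x'|\,d\mu(x')$, $I(\mu,\mu')=\int U^\mu d\mu'$ and
$I(\mu)=I(\mu,\mu)$. If $\mu$ has total mass zero, then
$I(\mu)=\frac1{2\pi}\int|\nabla U^\mu|^2$. The Cauchy--Schwarz inequality
then gives
\begin{equation}\label{CS}
\Bigl|\int\zeta\,d\mu\Bigr|^2\le
\frac{I(\mu)}{2\pi}\int_{\mathbb C}|\nabla\zeta|^2
\end{equation}
for Lipschitz functions $\zeta$ of compact support.

Write $H_i-u_i=U^{\nu_i}$, where $\nu_i$ has total mass zero. The matrix
$M_{ij}=I(\nu_i,\nu_j)=\nu_i(E_{\ge j})$ is positive definite. Put
$\Omega=2M^{-1}$ and $\mu_m=\sum_i(mM^{-1})_i\nu_i$ for $m\in\R^g$. The
measure $\mu_m$ has mass $\varphi_j(m)$ on $E_j$, and its potential is
constant on each band. So every $\sigma$ on $E$ with the same masses
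satisfies
\begin{equation}\label{energy}
I(\sigma)=\tfrac12\Omega[m]+I(\sigma-\mu_m).
\end{equation}
Define
$$
f_\fs(z)=-\log\sum_{m\in\Z^g}\exp\bigl(-\tfrac12\Omega[m+z]\bigr)
\qquad(z\in\R^g/\Z^g).
$$
Sums of this kind, over the masses placed on the bands, are familiar from
multi-cut matrix models \cite{BDE}.

Let $\fa_1,\dots,\fa_g$ be the real ovals of $\cR$ over the gaps, oriented
from right to left on $\cD_+$. Let $\fa_0$ be the remaining real oval, which
contains $0_\pm$ and $\infty_\pm$. By reflection, the forms
$\partial_xH_i\,dx$ on $\cD_+$ (Wirtinger derivative) extend to holomorphic
differentials on $\cR$. Each is $dx/r$ times a real polynomial of degree at
most $g-1$. Their periods are $\delta_{ij}$ over $\fa_j$, and
$\pi\ii M_{ij}$ over a clockwise loop in $\cD_+$ around $E_{\ge j}$. Thus
Riemann's theta function is
$$
\theta(z)=\sum_{k\in\Z^g}\exp\bigl(-\pi^2M[k]+2\pi\ii\,k\cdot z\bigr).
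$$
By Poisson summation, $\theta$ is a positive constant multiple of
$e^{-f_\fs}$ on $\R^g$. The Abel map $\cA$ based at $\infty_+$ is real on
$\fa_0$. Integrating along $\fa_0$ gives, modulo $\Z^g$,
\begin{equation}\label{Abel}
\cA(\infty_-)=-u,\qquad\cA(0_+)=v_\fs,\qquad\cA(0_-)=-u-v_\fs .
\end{equation}

\begin{lemma}\label{l-div}
For $z\in\R^g$, the zero divisor $D(z)$ of $\theta(\cA(\cdot)+z)$ consists
of one point on each of $\fa_1,\dots,\fa_g$. It is nonspecial.
\end{lemma}

\begin{proof}
The function is positive on $\fa_0$, so by Riemann's theorem it has exactly
$g$ zeros. On $\fa_j$ we may write $\cA+z=\xi+\frac{\pi\ii}2\be_jM$ with
$\xi$ real. There $\theta$ equals a nonvanishing factor times
$$
\sum_k\exp\bigl(-\pi^2M[k+\tfrac12\be_j]
+2\pi\ii(k+\tfrac12\be_j)\cdot\xi\bigr).
$$
This sum is real. It changes sign under $\xi\mapsto\xi+\be_j$, that is,
after one turn around $\fa_j$. So each $\fa_j$ carries a zero. Finally, $g$
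points of a hyperelliptic curve with distinct $x$-coordinates form a
nonspecial divisor.
\end{proof}

\begin{proposition}\label{p-theta}
For $\fs\in\cS$, the map $\Xi[f_\fs,v_\fs]$ is a real analytic bijection
from $\R^g/\Z^g$ onto the isolevel set of $T_1$ with data $\fs$. It carries
the translation by $v_\fs$ to $T_1$.
\end{proposition}

\begin{proof}
Write $v=v_\fs$ and $z_n^t=z-nu+tv$. Let $\Lambda_1$ and $\Lambda_2$ be the
exponentials of the Abelian integrals of the third kind that have zero
periods over $\fa_1,\dots,\fa_g$ and give the divisors $\infty_--\infty_+$
and $\infty_--0_-$. Normalize them by $\Lambda_1\sim x$ and $\Lambda_2\sim1$
at $\infty_+$. By \eqref{Abel} and Riemann's bilinear relations,
$$
\psi_n^t=\Lambda_1^n\Lambda_2^t\,
\frac{\theta(\cA+z_n^t)\,\theta(z)}{\theta(\cA+z)\,\theta(z_n^t)}
$$
is a meromorphic function on $\cR$, and $\psi_n^t\sim x^n$ at $\infty_+$.
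Since $D(z_n^t)$ is nonspecial, $\psi_n^t$ spans the space of functions with
divisor $\ge-D(z)-n\infty_++(n+t)\infty_--t\,0_-$. Comparing orders at
$\infty_\pm$ and $0_-$, we find constants $q_n^t,w_n^t$ with
\begin{equation}\label{Lax}
x\psi_{n-1}^{t+1}=\psi_n^t+q_n^t\psi_{n-1}^t,\qquad
\psi_n^t=\psi_n^{t+1}+w_n^t\psi_{n-1}^{t+1}.
\end{equation}
Evaluate the first relation at $0_+$ and the second at $\infty_-$. This
gives
$$
q_n^t=q_*\frac{\theta(z_{n-1}^t)\theta(z_n^{t+1})}
{\theta(z_{n-1}^{t+1})\theta(z_n^t)},\qquad
w_n^t=w_*\frac{\theta(z_{n-1}^{t+1})\theta(z_{n+1}^t)}
{\theta(z_n^{t+1})\theta(z_n^t)},
$$
where $q_*=-\Lambda_1(0_+)$ and $w_*=(\Lambda_1/\Lambda_2)(\infty_-)$.

The normalized differentials are real along $\fa_0$. Follow $\fa_0$ from
$\infty_+$ to $0_+$ over negative $x$, and from $\infty_+$ to $\infty_-$
over positive $x$. On these arcs $\Lambda_1$ and $\Lambda_1/\Lambda_2$,
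respectively, keep the sign of $x$. Hence $q_*,w_*>0$.

The function $y$ has divisor $N(\infty_--\infty_+)$ and is real and nonzero
on $\fa_1,\dots,\fa_g$. Therefore $\Lambda_1^N=y$. It follows that
$\psi_{n+N}^t=y\psi_n^t$ and $\prod_nq_n^t=|y(0_+)|=e^{-C_0}$. Eliminating
$\psi^{t+1}$ from \eqref{Lax} gives \eqref{Jac}, with Floquet multiplier
$y$. Since $y$ has degree two over $\mathbb C(x)$, the data of $(q^t,w^t)$
are $\fs$. In particular $\prod_nw_n^t=e^{C_0-C_{-1}}$, so the state at time
$t$ is $\Xi[f_\fs,v](z+tv)$. Eliminating $\psi^t$ instead, and comparing
with \eqref{Jac} at time $t+1$, gives \eqref{dToda}.

It remains to prove bijectivity. The Jacobi matrix determines the Floquet
solution $\psi^0$ with $\psi_0^0=1$. The poles of $\psi_1^0$ are exactly
$D(z)+\infty_+$. Indeed, if a point of $D(z)$ cancelled, the nonconstant
function $\psi^0_1$ would have its poles in a nonspecial divisor of degree
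$g$. As $\cA(D(z))=-z+\text{const}$, the Jacobi matrix determines $z$. So
$z\mapsto(\text{Jacobi matrix})$ is a continuous injection between
$g$-dimensional tori, and it is onto by invariance of domain. Finally, a
state in $\cT$ is determined by its Jacobi matrix, because
$(-1)^nq_1\cdots q_n$ is the dominant Floquet solution of \eqref{Jac} at
$x=0$.
\end{proof}

The discriminant of $\Delta^2-4c$ is real analytic on the connected set
$\cT$. By Proposition~\ref{p-theta} it does not vanish identically. This
proves the density of $\cT^\eps_{\rm reg}$ stated in the introduction.

\subsection{Proof of Proposition \ref{p-freq}}\label{s-freq}

We first solve the matching condition. The linear system $vK=\vec\lambda$
also governs the effective soliton speeds of the box and ball system, and
the next lemma is a form of its solution in \cite{KMP}.

\begin{lemma}\label{l-match}
Fix $C_{-1}>2C_0$ and numbers $0<\omega_0<\dots<\omega_g$ with sum $1$.
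There is a unique generic $C$ with these $C_{-1},C_0$ such that
\begin{equation}\label{match}
p_j=\frac{P}{s_j},\qquad s_j=\sum_{k=0}^g\min[\omega_j,\omega_k]
\qquad(0\le j\le g).
\end{equation}
It satisfies $\varphi_j(v_C)=\frac12(\omega_j-\frac1N)$.
\end{lemma}

\begin{proof}
We have $0<s_0<\dots<s_g=1$, so \eqref{pd} determines the $\lambda_j$, with
all $d_i>0$. Define $v$ by $\varphi_j(v)=\frac12(\omega_j-\frac1N)$, and put
$\varpi_i=\sum_{k<i}\omega_k$. Then $2v_i=i/N-\varpi_i$, and
$$
s_i=\varpi_i+(N-i)\omega_i,\qquad s_{i-1}=\varpi_i+(N-i)\omega_{i-1}.
$$
Hence $p_is_i=p_{i-1}s_{i-1}$ and \eqref{pd} give
$p_i\omega_i-p_{i-1}\omega_{i-1}=2d_i\varpi_i$. By \eqref{K},
\begin{align*}
(vK)_i&=p_i\varphi_i(v)-p_{i-1}\varphi_{i-1}(v)+2d_iv_i\\
&=d_i\varpi_i+\tfrac{N-i}Nd_i+d_i\bigl(\tfrac iN-\varpi_i\bigr)=d_i .
\end{align*}
Thus $v=v_C$.
\end{proof}

\begin{lemma}\label{l-mono}
For every $\fs\in\cS$, the harmonic measures satisfy
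$0<\omega_0<\dots<\omega_g$.
\end{lemma}

\begin{proof}
Let $h(x)$ be the harmonic measure of $E_i$ at $x$ minus that of $E_{i-1}$.
It is continuous on $\Chat$, with $h(\bar x)=h(x)$ and $h(\infty)=0$. By the
maximum principle, every component of $\{h>0\}$ meets $E_i$ and every
component of $\{h<0\}$ meets $E_{i-1}$.

A nonconstant harmonic function takes both signs along suitable arcs issuing
from any of its zeros. So there is a path from $\infty$ to $E_i$ on which
$h>0$, apart from the initial point. If $h(0)\le0$, there is likewise a path
from $0$ to $E_{i-1}$ on which $h<0$, apart possibly from the initial point.
Reflect the parts of both paths that lie below the real axis. We obtain two
disjoint paths in the closed upper half-plane. This is impossible, because
$\infty,0,E_i,E_{i-1}$ occur in this cyclic order on its boundary. Hence
$\omega_i-\omega_{i-1}=h(0)>0$.
\end{proof}

Now fix $C_{-1}$ and $C_0$, or equivalently $c$ and $\Delta(0)$. Let $\xi_j$
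be the critical point of $\Delta$ in the $j$-th gap, and put
$b_j=(-1)^j\Delta(\xi_j)$. By a theorem of Davis \cite{Da}, for any positive
$b_1,\dots,b_g$ there is a monic real polynomial of degree $N$ whose
critical points are real and whose critical values, from right to left, are
$(-1)^jb_j$. It is unique up to a translation of $x$. The translation is
fixed by the value $\Delta(0)$ and the positivity of the roots. Therefore
$$
b=(b_1,\dots,b_g)\in(2\sqrt c,\infty)^g
$$
is a global coordinate on this slice of $\cS$. It is a smooth coordinate: a
variation $\dot\Delta$ has degree at most $g$ and vanishes at $0$, so it is
determined by the values $\dot\Delta(\xi_j)=(-1)^j\dot b_j$.

Let $G(x,\xi)$ be the Green function of $\cD$, and $G_0=G(\cdot,0)$. Primes
denote derivatives along the real axis. The next lemma is a variational
formula of Rauch type.

\begin{lemma}\label{l-var}
We have
$$
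\frac{\partial H_i(0)}{\partial b_j}
=\frac{H_i'(\xi_j)\,G_0'(\xi_j)}{|\Delta''(\xi_j)|}.
$$
\end{lemma}

\begin{proof}
Vary $b$, and let the point $x$ move so that $\Delta(x)$ stays fixed, that
is, $\dot x=-\dot\Delta(x)/\Delta'(x)$. The total derivative $\dot H_i$
along this motion is harmonic on $\cD\setminus\{\xi_1,\dots,\xi_g\}$ and
bounded at $\infty$. It vanishes on $E$. Indeed, $y$ is a local coordinate
on $\cR$ over $E$ and is fixed by the motion, while $H_i$ is the real part
of an Abelian integral that depends smoothly on $b$ and equals $0$ or $1$
where $|y|=\sqrt c$.

Since $\Delta''(\xi_j)$ has sign $-(-1)^j$, the singular part of $\dot H_i$
at $\xi_j$ is
$$
-H_i'(\xi_j)\frac{\dot\Delta(\xi_j)}{\Delta''(\xi_j)}
\operatorname{Re}\frac1{x-\xi_j}
=\frac{H_i'(\xi_j)\,\dot b_j}{|\Delta''(\xi_j)|}
\operatorname{Re}\frac1{x-\xi_j}.
$$
The function $\partial_\xi G(x,\xi_j)$ vanishes on $E$ and has singular part
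$\operatorname{Re}(x-\xi_j)^{-1}$. By the maximum principle,
$$
\dot H_i(x)=\sum_j\frac{H_i'(\xi_j)\,\dot b_j}{|\Delta''(\xi_j)|}\,
\partial_\xi G(x,\xi_j).
$$
The point $x=0$ does not move, and the claim follows.
\end{proof}

Counting zeros of differentials in the gaps, as we do next, is the usual way
to prove that finite-gap frequency maps are locally invertible. See
\cite{BK}, and \cite{HK} for the continuous-time Toda lattice. Here we need
global injectivity, so we control all principal minors.

\begin{lemma}\label{l-minor}
{\rm(i)} $G_0'(\xi_j)\ne0$ for all $j$.

\noindent
{\rm(ii)} All principal minors of the matrix $(-H_i'(\xi_j))_{i,j}$ are
positive.
\end{lemma}

\begin{proof}
(i) We have $G_\infty'=\Delta'/(Nr)$ and $G_0'=\Pi/(xr)$, where $\Pi$ is a
real polynomial of degree at most $g$ with $\Pi(0)\ne0$. Suppose that
$\Pi(\xi_j)=0$. Since $\xi_j$ is a simple zero of $x\Delta'$, we can choose
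$\beta\in\R$ so that the nonzero polynomial $\Pi-\beta x\Delta'/N$ has a
multiple zero at $\xi_j$. The function $G_0-\beta G_\infty$ vanishes at both
ends of every gap, so this polynomial changes sign in every gap. It thus has
at least three zeros in the $j$-th gap, counted with multiplicity, and at
least $g+2$ in total. But its degree is at most $g+1$.

(ii) Fix $J\subset\{1,\dots,g\}$ and arbitrary points $x_j$ in the gaps with
$j\in J$. If $\det(H_i'(x_j))_{i,j\in J}=0$, some nontrivial combination $h$
of the $H_i$, $i\in J$, has $h'(x_j)=0$ for all $j\in J$. For $j\notin J$,
the function $h$ takes the same value at both ends of the $j$-th gap, so
$h'$ vanishes in that gap too. Then the polynomial $rh'$, of degree at most
$g-1$, has $g$ zeros. This forces $h$ to be constant, a contradiction.

Hence $\det(-H_i'(x_j))_{i,j\in J}$ has constant sign on the product of
these gaps. The integral of $-H_i'$ over the $j$-th gap is $\delta_{ij}$, so
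the integral of the determinant is $1$. The sign is therefore positive.
\end{proof}

By Lemmas \ref{l-match} and \ref{l-mono}, the formulas \eqref{Cas} and
\eqref{match} attach a generic vector $\mathsf C(\fs)$ to each $\fs\in\cS$.

\begin{proposition}\label{p-freq}
The map $\fs\mapsto\mathsf C(\fs)$ is continuous and injective on $\cS$, and
$v_{\mathsf C(\fs)}=v_\fs$.
\end{proposition}

\begin{proof}
Continuity is clear, and the last statement follows from \eqref{v} and
Lemma~\ref{l-match}. So $\mathsf C(\fs)$ determines $C_{-1}$, $C_0$ and
$H(0)$. It remains to show that $b\mapsto H(0)$ is injective.

By Lemma~\ref{l-minor}(i), each $G_0'(\xi_j)$ has constant sign on
$(2\sqrt c,\infty)^g$. Replace some $b_j$ by $-b_j$ if necessary. Then, by
Lemmas \ref{l-var} and \ref{l-minor}(ii), all principal minors of the
Jacobian matrix are positive everywhere. The Gale--Nikaid\^o theorem
\cite{GN} states that a differentiable map with this property on a
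rectangular box is injective.
\end{proof}

\subsection{Proof of Proposition \ref{p-est}}\label{s-est}

Let $\rho_k$ be the equilibrium measure of $E$, restricted to $E_k$ and
multiplied by $N$. It is a probability measure. The potentials
$V_k=U^{\rho_k}$ satisfy
\begin{equation}\label{sumV}
\sum_{k=0}^gV_k=\tfrac12C_{-1}-NG_\infty,
\end{equation}
and the right-hand side equals $\frac12C_{-1}$ on $E$.

In this subsection we assume that
\begin{equation}\label{sep}
\Delta=\prod_{j=0}^g(x-a_j),\qquad a_j=e^{-\ell_j},\qquad
\ell_i-\ell_{i-1}\ge A_0,\qquad|\Delta(0)|>2\sqrt c .
\end{equation}
Here $A_0$ is a sufficiently large constant depending only on $g$. The
constants in $O(1)$ do not depend on $A_0$. Put
$\hat p_j=C_{-1}-2\sum_k\min[\ell_j,\ell_k]$. By \eqref{Cas},
\begin{equation}\label{phat}
\sum_j\ell_j=C_0-\log(1+e^{-P}),\qquad 0<\hat p_g=P+O(1),\qquad
\hat p_j\ge2A_0\quad(j<g).
\end{equation}

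\begin{lemma}\label{l-band}
The pair $(\Delta,c)$ lies in $\cS$. We have
$E_j\subset(\frac34a_j,\frac54a_j)$ for $j<g$, and $E_g\subset(0,3a_g)$.
Moreover,
\begin{equation}\label{Vk}
V_k=\min[\ell_j,\ell_k]+\tfrac12\hat p_j\delta_{jk}+O(1)
\qquad\text{on }E_j .
\end{equation}
\end{lemma}

\begin{proof}
For $j<g$ and $x=(1\pm\frac14)a_j$ we have
$\log|\Delta(x)/\sqrt c|=\frac12\hat p_j+O(1)>\log2$. Also
$$
|\Delta(3a_g)|=2|\Delta(0)|\prod_{k<g}(1-3a_g/a_k)>|\Delta(0)|>2\sqrt c .
$$
So on each of the $N$ disjoint intervals in the statement, $\Delta$ takes
both values $\pm2\sqrt c$. This accounts for all roots of $\Delta^2-4c$.

For $j\ne k$, all distances between points of $E_j$ and $E_k$ are comparable
to $\max[a_j,a_k]$, which gives \eqref{Vk}. The case $j=k$ then follows from
\eqref{sumV}.
\end{proof}

From now on $\lambda_j$, $p_j$, $d_i$ and $K$ refer to $C=\mathsf C(\fs)$.

\begin{lemma}\label{l-lambda}
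We have $p_j=\hat p_j+O(1)$ and $\lambda_j=\ell_j+O(1)$ for all $j$.
\end{lemma}

\begin{proof}
For $j=g$ the first claim is in \eqref{phat}. Let $j<g$. Let $h$ be the
bounded harmonic function on $\cD$ with boundary values $1$ on $E_k$ for
$k<j$, $N-j$ on $E_j$, and $0$ on $E_k$ for $k>j$. By Lemma~\ref{l-mono},
$h(0)=s_j$.

The function $Y=\sum_{k>j}(V_j-V_k)$ is also bounded and harmonic on $\cD$.
By \eqref{Vk}, up to $O(1)$ it equals $0$ on $E_k$ for $k<j$, and
$\frac12(g-j)\hat p_j$ on $E_j$. On $E_k$ with $k>j$, \eqref{sumV} and
\eqref{Vk} give
$$
Y=(g-j)\ell_j-\tfrac12C_{-1}+\sum_{l\le j}\ell_l+O(1)
=-\tfrac12\hat p_j+O(1).
$$
Thus $\frac12\hat p_j(h-1)=Y+O(1)$ on $E$, and hence on all of $\cD$.

On the circle $|x|=a_j/2$ we have $V_k=\min[\ell_j,\ell_k]+O(1)$ for every
$k$. There $Y=O(1)$, so $\hat p_jh=\hat p_j+O(1)$; in particular
$h\ge\frac12$ by \eqref{phat}. By \eqref{sumV}, also
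$2NG_\infty=\hat p_j+O(1)$ on this circle. So for some $\beta=O(1)$ the
inequalities
$$
(\hat p_j-\beta)\,h\le2NG_\infty\le(\hat p_j+\beta)\,h
$$
hold on the circle. Both $h$ and $G_\infty$ vanish on the bands inside it.
By the maximum principle the inequalities also hold at $x=0$. With
\eqref{G0}, this gives $p_j=P/s_j=\hat p_j+O(1)$.

Finally, $\hat p_{i-1}-\hat p_i=2(N-i)(\ell_i-\ell_{i-1})$. Comparing with
\eqref{pd} and \eqref{phat} gives $\lambda_j=\ell_j+O(1)$.
\end{proof}

\begin{lemma}\label{l-Omega}
We have $\Omega[m]=K[m]+O(1)\|m\|^2$, where $\|\cdot\|$ is the Euclidean
norm.
\end{lemma}

\begin{proof}
Let $\|m\|=1$, $\varphi_j=\varphi_j(m)$ and $\sigma=\sum_k\varphi_k\rho_k$.
By \eqref{Vk}, \eqref{K2} and Lemma~\ref{l-lambda},
$I(\sigma)=\frac12K[m]+O(1)$. In view of \eqref{energy}, it suffices to show
that $\nu=\sigma-\mu_m$ has energy $O(1)$.

By \eqref{sumV}, on $E_j$ we have
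$$
U^\sigma=\tfrac12C_{-1}\varphi_j+\sum_{k\ne j}(\varphi_k-\varphi_j)V_k .
$$
Consider the disjoint discs $\{|x-a_j|<a_j/2\}$ for $j<g$, and
$\{|x|<4a_g\}$ for $j=g$. On the $j$-th disc, $|\nabla V_k|=O(1)/a_j$ for
$k\ne j$. Choose a cutoff function $\kappa_j$ supported in this disc, with
$\kappa_j=1$ on $E_j$ and $|\nabla\kappa_j|=O(1)/a_j$. Put
$$
\zeta=\sum_j\kappa_j\sum_{k\ne j}(\varphi_k-\varphi_j)
\bigl(V_k-V_k(a_j)\bigr).
$$
Then $\int|\nabla\zeta|^2=O(1)$, and $U^\nu-\zeta$ is constant on each band.
Since $\nu$ has zero mass on each band, \eqref{CS} gives
$I(\nu)=\int\zeta\,d\nu\le O(1)\,I(\nu)^{1/2}$.
\end{proof}

\begin{proposition}\label{p-est}
Under the assumption \eqref{sep}, $\sup_z|f_\fs(z)-F_K(z)|=O(1)$.
\end{proposition}

\begin{proof}
Consider any form of the shape \eqref{K} with positive coefficients. We
claim that a point $\xi$ minimizing it on $z+\Z^g$ has $\|\xi\|^2\le g^3$.
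Arrange $0,\xi_1,\dots,\xi_g$ in increasing order, and suppose that two
neighbours differ by more than $1$. Move all the numbers on the side not
containing $0$ one unit towards $0$. Each term of the form is a multiple of
the squared difference of two of these numbers, so the value strictly
decreases. This contradiction shows that $|\xi_i|\le g$.

Choose $\beta=O(1)$ with $|\Omega[m]-K[m]|\le\beta\|m\|^2$. Keeping only the
term of $f_\fs$ that minimizes $K$ gives $f_\fs\le F_K+\frac12\beta g^3$.

For the lower bound put $K'[m]=K[m]-(\beta+2)\|m\|^2$. By
Lemma~\ref{l-lambda}, $2d_i>\beta+2$ when $A_0$ is large. So $K'$ also has
the shape \eqref{K} with positive coefficients, and the claim gives
$F_{K'}\ge F_K-\frac12(\beta+2)g^3$. Since
$\frac12\Omega[m+z]\ge F_{K'}(z)+\|m+z\|^2$, we get
$$
f_\fs(z)\ge F_{K'}(z)-\log\sum_{m\in\Z^g}e^{-\|m+z\|^2}\ge F_K(z)-O(1).
\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s-proof}

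(i) By Proposition~\ref{p-theta} and Theorem~\ref{IT}, the maps
\begin{align*}
\cS\times\R^g/\Z^g&\to\cT^1_{\rm reg},&
(\fs,z)&\mapsto\Xi[f_\fs,v_\fs](z),\\
\{C\text{ generic}\}\times\R^g/\Z^g&\to\cT_{\rm gen},&
(C,z)&\mapsto\Xi[F_K,v_C](z)
\end{align*}
are continuous bijections between manifolds of dimension $2N$. By invariance
of domain they are homeomorphisms. For the same reason,
Proposition~\ref{p-freq} shows that $\mathsf C$ is a homeomorphism onto an
open set. Define
\begin{equation}\label{Phi}
\Phi_1\bigl(\Xi[f_\fs,v_\fs](z)\bigr)=\Xi[F_K,v_C](z),\qquad
C=\mathsf C(\fs).
\end{equation}
The maps $T_1$ and $T$ act on $z$ by the same translation $v_\fs=v_C$, and
$S$ acts by $-u$ on both sides. This proves (i).

Under \eqref{sep}, Proposition~\ref{p-est} and \eqref{Xi} show that the two
states in \eqref{Phi} are at distance $O(1)$ for every $z$. So for (ii) and
(iii) it remains to verify \eqref{sep}.

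(ii) Choose $\beta=O(1)$ with $|\lambda_j-\ell_j|\le\beta$ in
Lemma~\ref{l-lambda}. Let $C$ satisfy $\delta(C)\ge A_0+2\beta+2$, and put
$$
\mathcal L=\Bigl\{\ell\in\R^N\ \Big|\ \sum_j\ell_j=C_0-\log(1+e^{-P}),\quad
\max_j|\ell_j-\lambda_j|\le\beta+1\Bigr\}.
$$
This set is nonempty, compact and convex. Each $\ell\in\mathcal L$, together
with $c=e^{-C_{-1}}$, defines data $\fs(\ell)$ that satisfy \eqref{sep} and
have the given $C_{-1},C_0$. Let $\lambda(\ell)$ be the vector of the
$\lambda_j$ of $\mathsf C(\fs(\ell))$, and let $\lambda$ be that of $C$.
Both have coordinate sum $C_0$. So the continuous map
$\ell\mapsto\ell-\lambda(\ell)+\lambda$ sends $\mathcal L$ into itself. By
Brouwer's theorem it has a fixed point, at which $\mathsf C(\fs(\ell))=C$.
Then $\iota_1(zK)=\Xi[f_\fs,v_\fs](z)$ with $\fs=\fs(\ell)$, and (ii)
follows.

(iii) Let $e^{-\ell_0}\ge\dots\ge e^{-\ell_g}$ be the roots of $\Delta$ for
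an arbitrary $\tau\in\cT$. The coefficient $h_k$ is a sum of $O(1)$ positive
monomials, both in the variables $q_n,w_n$ and in the roots. Hence
$C_{N-k}(\tau)$ and $\ell_0+\dots+\ell_{k-1}$ both equal $-\log h_k+O(1)$,
so that
\begin{equation}\label{roots}
\ell_j=\lambda_j(\tau)+O(1).
\end{equation}
Thus $\delta(\tau)\ge A$ implies \eqref{sep} if $A$ is large enough. By
Remark~\ref{r-scale}, the proof is complete. \qed

\subsection{Initial value problem}

The conjugacy reduces the initial value problem of the D-pToda on
$\cT^\eps_{\rm reg}$ to that of the UD-pToda, since
$T_\eps^t=\Phi_\eps^{-1}T^t\Phi_\eps$. To find $\Phi_\eps(\tau)$, one
computes the harmonic measures $\omega_j$ for $\tau/\eps$ and obtains $C$
from \eqref{match}. The point $z$ is the negative of the Abel image of the
finite poles of the Floquet solution, up to the Riemann constant. One then
applies \eqref{Phi} and multiplies by $\eps$.

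Periods are preserved exactly. For instance, if $C$ is generic and rational,
as for a periodic box and ball state with distinct soliton lengths, then
$v_C$ is rational. For every $\eps\le\delta(C)/A$, the torus
$\iota_\eps(J(K))$ then consists of periodic orbits of the D-pToda. Each has
the same minimal period as the ultra-discrete orbit that it follows.

\section{Proof of Theorem \ref{sharp}}\label{s-sharp}

\subsection{The order of the error}

Let $C$ be generic. For $\tau\in\cT_C$, consider the set of positions in the
cyclic word $Q_0,W_0,\dots,Q_g,W_g$ at which the minimum $\lambda_0$ is
attained. Since $\lambda_1>\lambda_0$, any two of these positions are
adjacent. So the set has one or two elements.

If its size were constant on $\cT_C$, the set would be locally constant, and
hence constant on the connected space $\cT_C$. This is impossible, because
$S$ moves it by two places. So there are $\tau',\tau''\in\cT_C$ with one and
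two minimal letters, respectively. As $\eps\to0$, we have
$h_1(\tau'')/h_1(\tau')\to2$. If both points are within $\eta_\eps$ of one
isolevel set of $T_\eps$, this ratio is at most $e^{2\eta_\eps/\eps}$. This
proves (i).

\subsection{Non-generic isolevel sets}

Let $C$ be non-generic with $\cT_C\ne\emptyset$. Then
$\lambda_0\le\dots\le\lambda_g$. This is due to Takagi \cite{Ta}, and also
follows from \eqref{roots} by scaling. Fix $i$ with $d_i=0$, and put
$$
\chi(z)=\varphi_i(z)-\varphi_{i-1}(z).
$$
This linear form has integer coefficients. Since $p_i=p_{i-1}$, \eqref{K}
gives
\begin{equation}\label{chi}
K(z,\be_i)=p_i\,\chi(z).
\end{equation}
In particular $\chi(v_C)=0$.

Approximating $C$ by generic vectors, we see that $\Xi[F_K,v_C]$ still takes
values in $\cT_C$ and still carries the translation by $v_C$ to $T$. We take
$\tau^0=\Xi[F_K,v_C](0)$. The idea is that $\chi$ is constant along the
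orbit of $\tau^0$, whereas Lemma~\ref{l-mono} forces it to drift along
nearby orbits of the D-pToda.

Call $\xi\in-nu+\Z^g$ a \emph{shortest vector} if it minimizes $K$ on this
coset.

\begin{lemma}\label{l-span}
The shortest vectors of the cosets with $1\le n\le N/2$ span $\R^g$.
\end{lemma}

\begin{proof}
In the coordinates $\varphi$, the coset consists of the vectors
$k-\frac nN(1,\dots,1)$ with $k\in\Z^N$ and $\sum_jk_j=n$. Put
$n_l=\sum_{j\ge l}k_j$. By \eqref{K2} and \eqref{pd}, the value of $K$ is,
up to a constant depending on $n$,
$$
P\sum_jk_j(k_j-1)+2\sum_{l=1}^gd_l
\Bigl\{(N-l)\sum_{j<l}k_j(k_j-1)+n_l(n_l-N+l)\Bigr\}.
$$
Let $k$ have a single $1$ in each of the $n$ pairs of positions
$\{g,g-1\},\dots,\{g-2n+2,g-2n+1\}$, and zeros elsewhere. Such a $k$
minimizes the first sum. We claim that it also minimizes every brace.

If $N-l\le2n$, this holds because $n_l$ is an integer nearest to $(N-l)/2$.
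If $N-l>2n$, our $k$ has $n_l=n$. A competitor with $n_l\le n$ does no
better. A competitor with $n_l=n+s$, $s>0$, lowers $n_l(n_l-N+l)$ by at most
$s(N-l)$. But it has $\sum_{j<l}k_j(k_j-1)\ge-2\sum_{j<l}k_j=2s$, so it does
worse.

Taking differences for consecutive $n$, we see that the span contains the
$j$-th unit vector of $\R^N$ minus $\frac1N(1,\dots,1)$ for at least $N-1$
values of $j$. These vectors span the hyperplane $\sum_j\varphi_j=0$.
\end{proof}

\begin{lemma}\label{l-rigid}
For $(\eps,\tau)$ sufficiently close to $(0,\tau^0)$, we have
$\tau\in\cT^\eps_{\rm reg}$. Write $\tau/\eps=\Xi[f_\fs,v_\fs](z)$. As
$(\eps,\tau)\to(0,\tau^0)$, we have $v_\fs\to v_C$, and $\chi(z)\to0$ in
$\R/\Z$.
\end{lemma}

\begin{proof}
In Steps 1--4 we take an arbitrary sequence $(\eps,\tau)\to(0,\tau^0)$ with
$\tau\in\cT^\eps_{\rm reg}$. The objects $E$, $\Omega$ and $f=f_\fs$ belong
to $\tau/\eps$, while $K$ and $\lambda_j$ belong to $C$.

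\smallskip\noindent
Step 1: $\eps\Omega\le K+o(1)$. The polynomials $\Delta\pm2\sqrt c$ have
positive roots. They differ from $\Delta$ only in the constant term, which
is multiplied by $1+o(1)$ because $P>0$. So the argument for \eqref{roots}
applies to both ends of each band, and gives
\begin{equation}\label{thin}
-\eps\log x\to\lambda_j\qquad\text{uniformly for }x\in E_j .
\end{equation}
Hence $\eps I(\rho_j,\rho_k)\ge\min[\lambda_j,\lambda_k]-o(1)$ for $j\ne k$.
By \eqref{sumV}, each row of the matrix $2\eps I(\rho_j,\rho_k)$ sums to
$C_{-1}(\tau)$. Using \eqref{energy} with $\sigma=\sum_k\varphi_k\rho_k$,
and then \eqref{K2}, we obtain
$$
\eps\Omega[m]\le C_{-1}(\tau)\sum_j\varphi_j^2
-2\eps\sum_{j<k}I(\rho_j,\rho_k)(\varphi_j-\varphi_k)^2
\le K[m]+o(1)\|m\|^2 .
$$

\smallskip\noindent
Step 2: $\eps\Omega\to K$. Applying the Cauchy--Schwarz inequality to the
series $e^{-f}$ gives
$$
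f(z+\xi)+f(z-\xi)-2f(z)\le\Omega[\xi]\qquad(\xi\in\R^g).
$$
By \eqref{Xi}, $Q_l+W_l-C_{-1}/N$ is the second difference of $\eps f$ with
step $u$ at $z-lu$. So the second differences with step $nu$ are fixed
linear functions of the state. Since $\tau\to\tau^0$ and $F_K(0)=0$, every
shortest vector $\xi\in-nu+\Z^g$ satisfies
\begin{equation}\label{second}
\eps\bigl(f(z+\xi)+f(z-\xi)-2f(z)\bigr)\to2F_K(\xi)=K[\xi].
\end{equation}
Let $\Omega_*$ be a limit point of $\eps\Omega$. The form $K-\Omega_*$ is
positive semidefinite by Step 1, and it vanishes on all shortest vectors by
\eqref{second}. By Lemma~\ref{l-span}, $\Omega_*=K$. As $K$ is positive
definite, it follows that $\eps f\to F_K$ uniformly.

\smallskip\noindent
Step 3: $\chi(z)\to0$. Take a limit point of $z$ in $\R^g/\Z^g$, and let
$z_*$ be a representative that minimizes $K$. For a shortest vector $\xi$,
\eqref{second} gives
\begin{align*}
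K[\xi]&=F_K(z_*+\xi)+F_K(z_*-\xi)-2F_K(z_*)\\
&\le\tfrac12K[z_*+\xi]+\tfrac12K[z_*-\xi]-K[z_*]=K[\xi].
\end{align*}
So $F_K(z_*+\xi)=\frac12K[z_*+\xi]$. Therefore $K(z_*,\xi)$ takes the same
value on all shortest vectors $\xi$ of one coset.

The transposition of $\varphi_{i-1}$ and $\varphi_i$ preserves $K$, by
\eqref{K2}, and it preserves each coset. By Lemma~\ref{l-span} it moves some
shortest vector, necessarily by a multiple of $\be_i$. Thus
$K(z_*,\be_i)=0$, and $\chi(z_*)=0$ by \eqref{chi}.

\smallskip\noindent
Step 4: $v_\fs\to v_C$. Fix $m$. Evaluating
$U^{\mu_m}=\frac12\sum_l(m\Omega)_l(H_l-u_l)$ at $0$ gives
$$
\Omega(m,v_\fs)=\int(-\log x)\,d\mu_m(x).
$$
By \eqref{thin}, there is $\alpha=o(1/\eps)$ such that
$|{-\log x}-\lambda_j/\eps|\le\alpha$ on $E_j$ for all $j$. Define a
continuous function $\zeta$ of $s=-\log|x|$ as follows. It equals
$s-\lambda_j/\eps$ for $|s-\lambda_j/\eps|\le\alpha$, returns linearly to
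$0$ at $|s-\lambda_j/\eps|=2\alpha$, and vanishes elsewhere. For small
$\eps$, the intervals belonging to distinct values $\lambda_j$ are disjoint.
We have $\int|\nabla\zeta|^2=O(1)\,\alpha$. So \eqref{CS} and Step 1 give
$\int\zeta\,d\mu_m=o(1/\eps)$. Hence
$$
\eps\Omega(m,v_\fs)\to\sum_j\lambda_j\varphi_j(m)=m\cdot\vec\lambda
=K(m,v_C).
$$
With Step 2, this proves $v_\fs\to v_C$.

\smallskip\noindent
Step 5: regularity. Suppose that there is a sequence
$(\eps,\tau)\to(0,\tau^0)$ with $\tau\notin\cT^\eps_{\rm reg}$, so that two
bands touch. By density, we can perturb it to a regular sequence with the
same limit in which some gap, say the $l$-th, is shorter than both adjacent
bands.

In these two bands take the intervals adjacent to the gap whose length is
that of the shorter band. Let $\sigma$ be the difference of their normalized
Lebesgue measures. Its energy depends only on the ratio of the gap to that
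length, which lies in $[0,1]$, so it is bounded by an absolute constant. By
\eqref{energy}, $\Omega[\be_l]$ is bounded. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
By Lemma~\ref{l-rigid} there is $\eta>0$ such that, for small $\eps$, every
$\tau$ with $|\tau-\tau^0|<\eta$ is regular and has
$\operatorname{dist}(\chi(z),\Z)<\frac14$.

The orbit $T^t\tau^0$ is the continuous image of an orbit of a translation
on a compact torus, so it is uniformly recurrent. Thus there is $t_0$ such
that any $t_0$ consecutive times include one with
$|T^t\tau^0-\tau^0|<\eta/2$.

By \eqref{v} and Lemma~\ref{l-mono},
$\chi(v_\fs)=\frac12(\omega_i-\omega_{i-1})>0$. By Lemma~\ref{l-rigid},
$\chi(v_\fs)\to\chi(v_C)=0$. So we can choose $\eta_0<\eta/2$ and $\eps_0$
such that
$$
0<\chi(v_\fs)<\frac1{2t_0+2}\qquad\text{whenever $|\tau-\tau^0|<\eta_0$ and
$\eps<\eps_0$.}
$$
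Suppose now that $\eps<\eps_0$ and $|T_\eps^t\tau-T^t\tau^0|<\eta_0$ for all
$t\ge0$. The state $T_\eps^t\tau$ has angle $z+tv_\fs$. So any $t_0$
consecutive times include one at which $\chi(z)+t\chi(v_\fs)$ is at distance
less than $\frac14$ from $\Z$. But this arithmetic progression has $t_0$
consecutive terms in $[\frac14,\frac34]+\Z$, a contradiction.
\end{proof}

\end{document}
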